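# A Short Proof That Constant-Rank Bimatrix Games Are PPAD-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rank of a bimatrix game $(A,B)$ is the rank of $A+B$. Mehta proved that finding a Nash equilibrium is PPAD-hard for every rank $k\ge3$, even when one payoff matrix is triangular. We give a proof in three short, elementary lemmas, starting from the same two-dimensional colouring problem. It uses no linear programming duality, no theory of complementarity problems, and no averaging over faulty samples. The same proof covers rank $2$.

## 1. Introduction

**Theorem 1.** *For every fixed $k\ge2$, computing an exact Nash equilibrium of a rational bimatrix game $(A,B)$ with $\operatorname{rank}(A+B)=k$ is PPAD-hard, even when $A$ is upper triangular.*

Reversing the order of both players' strategies gives the lower triangular version.

### Previous results

Games of rank $0$ are solved by linear programming. Games of rank $1$ are solvable in polynomial time [1], and every fixed rank admits an FPTAS [10].

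Mehta [13] proved Theorem 1 for $k\ge3$. Her proof has two halves. The first turns the colouring problem of Chen and Deng [3] into a fixed-point problem for a piecewise-linear circuit with two inputs. The second turns that circuit into a game of rank at most $3$.

Later work has revisited the circuit simulation in the first half:

- Deligkas, Fearnley and Savani [5] adapt her bit extraction and averaging.
- Fearnley, Goldberg, Hollender and Savani [6] replace the average by a median, computed with a sorting network.
- Kontogiannis, Panageas, Pollatos and Yan [11] interpolate exactly, using nine residue classes and a masking step.

For the second half, a shorter route through imitation games appears in [13, 11], but it does not bound the rank.

Hardness for rank $2$ has been announced by Chen et al. It is reported as a claim in [1] and used in [2]. I know of no publicly available proof, and I do not claim priority for that statement.

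### What is new

The contribution is a simpler proof of each half.

1. **From circuits to games.** The proof in [13] (arXiv version, §§4.1–4.2) takes ten lemmas. It passes through a parametric linear program with a recursively defined cost vector, its dual, a complementarity problem, and a semimonotonicity argument. We rescale the gates so that all forward weights are tiny. The row player then almost imitates the column player, and three best-response observations finish the argument (Lemma 2). The circuit's constants go into the zero-sum part of the game, which saves one unit of rank.

2. **From colourings to circuits.** In [13], bits are extracted by steep thresholds, which give wrong answers near grid lines. Sixteen samples are averaged to outweigh the errors, and the boundary needs a separate case analysis. We represent truth values by *signs*. The resulting circuit may abstain on a grid line, but it never reports a wrong colour (Lemma 3). Three samples suffice, and there is no error to estimate (Lemma 4).

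Several ideas are borrowed. The two-step plan is Mehta's. So are the view of a circuit as a triangular matrix plus low-rank feedback, and the use of the transposed triangular matrix as one player's payoffs. Like her, we add an extra strategy to carry constants, an idea she credits to Adler and Verma. Imitation games are studied in [12]. Sampling along a diagonal comes from [4]. Computing triangle waves by repeated folding is standard for ReLU networks [14], and the logic of signs is Kleene's three-valued logic. Lemma 4 follows the usual derivation of Sperner's lemma from Brouwer's theorem.

### The starting problem

Let $n\ge1$ and $N=2^n-1$. An instance of **2D-Brouwer** is a Boolean circuit computing a colouring $g:\{0,\dots,N\}^2\to\{0,1,2\}$. A boundary point $q$ has colour $2$ if $q_2=0$, colour $1$ if $q_1=0<q_2$, and colour $0$ otherwise. The task is to find a unit square whose corners carry all three colours.

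Chen and Deng [3] proved that this problem is PPAD-hard. This is also the starting point of [13], and it is the only outside result used in our proof of Theorem 1. From the boundary rule we need only that

$$
g(q)=0\ \Rightarrow\ q_1,q_2>0,
\qquad\qquad
g(q)=j\in\{1,2\}\ \Rightarrow\ q_j<N. \tag{1}
$$

We write $t^+=\max(t,0)$. A *PL circuit* is an acyclic circuit with real inputs, rational constants, and gates $+,-,\max,\min$. It computes a continuous function.

A pair $(x,y)$ of probability vectors is a *Nash equilibrium* of $(A,B)$ if every $i$ with $x_i>0$ maximizes $(Ay)_i$, and every $i$ with $y_i>0$ maximizes $(B^{\top}x)_i$.

## 2. A game that evaluates a circuit with feedback

In the next lemma, $L$ holds the forward wires of a circuit and $R$ holds the feedback wires.

**Lemma 2.** *Let $L$ and $R$ be rational matrices with rows and columns indexed by $0,\dots,m$, where $m\ge1$. Suppose that $L$ is strictly lower triangular, and that $R$ is entrywise nonnegative with row $0$ equal to zero. In polynomial time one can construct a game $(A,B)$, with $A$ upper triangular and $\operatorname{rank}(A+B)=\operatorname{rank}R$, such that every Nash equilibrium yields in polynomial time a solution of*

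$$
z_0=1,\qquad z_i=\big((Lz)_i-(Rz)_i\big)^+\quad(1\le i\le m). \tag{2}
$$

*Proof.* We may assume that $|L_{ij}|<\frac1{4m}$ for all $i,j$. To arrange this, put

$$\varepsilon=\frac1{4m(1+\max_{i,j}|L_{ij}|)}$$

and pass to the variables $\varepsilon^iz_i$. This multiplies entry $(i,j)$ of both matrices by $\varepsilon^{i-j}$, which is at most $\varepsilon$ wherever $L_{ij}\ne0$. The hypotheses and the rank of $R$ are preserved, and all bit lengths remain polynomial.

Let $J$ be the identity matrix with row $0$ replaced by $(\frac1{2m},\dots,\frac1{2m})$. Define

$$
A=J-L^{\top},\qquad B=-A-R^{\top}.
$$

Then $A$ is upper triangular and $A+B=-R^{\top}$.

Let $(x,y)$ be an equilibrium and put $W=L-R$. We compare each strategy $i\ge1$ with strategy $0$. We have $(Jy)_i-(Jy)_0=y_i-\frac1{2m}$, and every entry of $L^{\top}y$ has absolute value below $\frac1{4m}$. Hence

$$
y_i-\tfrac1m\ <\ (Ay)_i-(Ay)_0\ <\ y_i. \tag{3}
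$$

Also $B^{\top}x=Wx-J^{\top}x$, where $(Wx)_0=0$ and $(J^{\top}x)_i-(J^{\top}x)_0=x_i$. Hence

$$
(B^{\top}x)_i-(B^{\top}x)_0=(Wx)_i-x_i. \tag{4}
$$

**Step 1: if $i\ge1$ and $x_i>0$, then $x_i\le(Wx)_i$.** Row $i$ is a best response, so $y_i>0$ by (3). Thus column $i$ is a best response, and (4) gives the claim.

**Step 2: $x_0>0$.** Let $i$ be the least index with $x_i>0$. Then $(Lx)_i=0$, so $(Wx)_i\le0<x_i$. By Step 1, $i=0$.

**Step 3: $x_i\ge(Wx)_i$ for all $i\ge1$.** By Step 2, row $0$ is a best response, so (3) gives $y_i<\frac1m$ for all $i\ge1$. Therefore $y_0>0$. Thus column $0$ is a best response, and (4) gives the claim.

Steps 1 and 3 say that $x_i=((Wx)_i)^+$ for all $i\ge1$. So $z=x/x_0$ solves (2). ∎

## 3. Reading colours from signs

**Lemma 3.** *From $g$ one can construct in polynomial time PL circuits $f_0,f_1,f_2$ such that, for every $u\in[0,2^n)^2$:*

*(a) if neither coordinate of $u$ is an integer, then $f_c(u)>0$ for $c=g(\lfloor u\rfloor)$;*

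*(b) if $f_c(u)>0$, then $g(\lfloor u\rfloor)=c$.*

*Proof.* Let $d_i(t)$ be the distance from $t$ to the nearest multiple of $2^i$. The distance to the nearest odd multiple of $2^i$ is $2^i-d_{i+1}(t)$. So for $|t|\le2^n$ these distances are computed by the PL circuit

$$
d_{n+1}(t)=\max(t,-t),\qquad d_i(t)=\min\big(d_{i+1}(t),\ 2^i-d_{i+1}(t)\big).
$$

Let $a\in[0,2^n)$ be a non-integer and let $0\le i<n$. Bit $i$ of $\lfloor a\rfloor$ is $0$ exactly when $a\in(0,2^i)+2^{i+1}\mathbb Z$. Hence

$$
\beta_i(a)=d_{i+1}(a-2^{i-1})-2^{i-1}
$$

is negative if that bit is $0$ and positive if it is $1$.

Read positive numbers as *true* and negative numbers as *false*. Then $\min$, $\max$ and $t\mapsto-t$ compute AND, OR and NOT. Make these replacements in a Boolean circuit that tests whether $g(q)=c$, and feed it the numbers $\beta_i(u_1)$ and $\beta_i(u_2)$. Call the result $f_c(u)$. This gives (a), and it gives (b) when neither coordinate is an integer.

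Finally, suppose $f_c(u)>0$ at an arbitrary $u\in[0,2^n)^2$. For small $\eta>0$, the point $u'=u+(\eta,\eta)$ has no integer coordinate and has the same floor as $u$. By continuity $f_c(u')>0$, so $g(\lfloor u\rfloor)=c$. ∎

For $p\in\mathbb R^2$, define three sample points and three weights:

$$
u^s=p+\big(\tfrac s3,\tfrac s3\big)\quad(s=0,1,2),
\qquad
w_c=w_c(p)=\max_{s}f_c(u^s)\quad(c=0,1,2).
$$

**Lemma 4.** *Suppose that*

$$
p_j=\max\big(0,\ \min(N,\ p_j+w_j-w_0)\big)\qquad(j=1,2). \tag{5}
$$

*Then the unit square with lower left corner $\lfloor p\rfloor$ carries all three colours.*

*Proof.* By (5), $p\in[0,N]^2$, so Lemma 3 applies to the samples. For $j=1,2$, equation (5) also gives

$$
w_j>w_0\ \Rightarrow\ p_j=N,
\qquad\qquad
w_j<w_0\ \Rightarrow\ p_j=0. \tag{6}
$$

If $p_j$ is $0$ or $N$, then every $\lfloor u^s\rfloor$ has $j$-th coordinate $p_j$. So Lemma 3(b) and (1) give

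$$
w_j>0\ \Rightarrow\ p_j<N,
\qquad\qquad
w_0>0\ \Rightarrow\ p_1,p_2>0. \tag{7}
$$

Each of the two coordinates is an integer in at most one sample. Some sample therefore has no integer coordinate, and by Lemma 3(a) some weight is positive.

If $w_0\le0$, then $w_j>0\ge w_0$ for some $j\in\{1,2\}$, and (6) contradicts (7). So $w_0>0$. Now (7) gives $p_1,p_2>0$, and (6) gives $w_1,w_2\ge w_0>0$.

By Lemma 3(b), all three colours occur among the points $\lfloor u^s\rfloor$. These points lie in $\lfloor p\rfloor+\{0,1\}^2$, which is a square of the grid because $p_1,p_2<N$ by (7). ∎

## 4. Proof of Theorem 1

It remains to write (5) in the form (2). Equation (5) is equivalent to

$$
p_j=\big(N-h_j(p)\big)^+,
\qquad\text{where}\qquad
h_j(p)=\big(N-p_j-w_j(p)+w_0(p)\big)^+ .
$$

Lemma 3 gives a polynomial-size PL circuit for $(h_1,h_2)$. Using

$$\max(a,b)=a+(b-a)^+,\qquad \min(a,b)=a-(a-b)^+,$$

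make $t\mapsto t^+$ its only nonlinear gate.

Let $z_0=1$, $z_1=p_1$ and $z_2=p_2$. Let $z_3,\dots,z_m$ stand for the nonlinear gates in topological order, ending with $z_{m-1}=h_1$ and $z_m=h_2$. The input of each such gate is a linear combination of earlier variables, so evaluating the circuit means solving

$$
z_i=\Big(\sum_{l<i}L_{il}z_l\Big)^+\qquad(3\le i\le m).
$$

The coefficients can be computed in polynomial time. They are multiples of $\frac16$, and each addition or subtraction at most doubles their largest absolute value.

The two remaining equations are

$$
z_1=(Nz_0-z_{m-1})^+,\qquad z_2=(Nz_0-z_m)^+ .
$$

So set $L_{1,0}=L_{2,0}=N$ and $R_{1,m-1}=R_{2,m}=1$, and let all unspecified entries be zero. This is a system of the form (2) with $\operatorname{rank}R=2$. To obtain rank exactly $k$, append $k-2$ unused variables with equations $z_i=(-z_i)^+$, that is, with $R_{ii}=1$.

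Lemma 2 now produces a game of rank $k$ with $A$ upper triangular. Any Nash equilibrium of it yields a solution $z$ of the system. Then $p=(z_1,z_2)$ satisfies (5), and by Lemma 4 the square at $\lfloor p\rfloor$ solves the 2D-Brouwer instance. Every step takes polynomial time. ∎

## 5. Two by-products

The proof of Theorem 1 is complete. This section recovers two companion results of [13], each with a smaller rank.

### All fixed points are represented

**Proposition 5.** *In Lemma 2, the row player's equilibrium strategies correspond bijectively to the solutions of (2).*

*Proof.* Work in the rescaled variables. The map $x\mapsto x/x_0$ is injective on probability vectors with $x_0>0$, so we need only show that every solution $z$ arises. Put $x=z/\sum_iz_i$.

Let $R'$ have column $0$ equal to $Rz$ and all other columns zero. The system (2) for $(L,R')$ determines each variable from earlier ones, so $z$ is its only solution. The associated game $(A,B')$ has the same matrix $A$, and it has an equilibrium by Nash's theorem. Steps 1–3 do not use rationality, so this equilibrium has the form $(x,y)$.

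Since $R'x=Rx$, we have $B'^{\top}x=B^{\top}x$. Thus $(x,y)$ is also an equilibrium of $(A,B)$. ∎

If a PL circuit computes $F:[0,1]^k\to[0,1]^k$, its fixed points are the solutions of $p_j=(1-(1-F_j(p))^+)^+$ for $j=1,\dots,k$. Encoding these equations as in Section 4 puts the fixed points in bijection with the row player's equilibrium strategies in a game of rank $k$. The corresponding bound in [13] is $k+1$.

### Symmetric games

The next statement appears in [13] for $r\ge6$.

**Corollary 6.** *For every fixed $r\ge4$, finding a symmetric equilibrium of a symmetric game $(S,S^{\top})$ of rank $r$ is PPAD-hard.*

*Proof.* Take a game $(A,B)$ of rank $2$. Add a constant to all entries of $A$ and subtract it from all entries of $B$, so that $A$ is entrywise positive. This changes neither the equilibria nor $A+B$. Use the Gale–Kuhn–Tucker symmetrization [7, 9]:

$$
S=\begin{pmatrix}0&A&-\mathbf 1\\ B^{\top}&0&\mathbf 1\\ \mathbf 1^{\top}&-\mathbf 1^{\top}&0\end{pmatrix}.
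$$

Then $\operatorname{rank}(S+S^{\top})=4$. Let $(x,y,t)$ be a symmetric equilibrium, and write $|x|=\sum_ix_i$. The three blocks of strategies earn $Ay-t\mathbf 1$, $B^{\top}x+t\mathbf 1$ and $|x|-|y|$.

Suppose $y=0$. The first block earns $-t$ and the third earns $|x|$, which forces $x=0$ and $t=1$. But then the second block earns more than the third, a contradiction. So $y\ne0$.

Suppose $x=0$. The second block earns more than the third, so $t=0$. But then the first block earns more than the second, contradicting $y\ne0$. So $x\neq0$.

The best-response conditions within the first two blocks now say that $(x/|x|,\,y/|y|)$ is an equilibrium of $(A,B)$.

To raise the rank by one, take $M>1+\max_{i,j}|S_{ij}|$. Append to $S$ a row of entries $-M$ and a column of entries $M$, with new diagonal entry $1$. The new strategy is strictly dominated, and $S+S^{\top}$ gains a diagonal block $(2)$. Repeat this $r-4$ times. ∎

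Since bimatrix equilibrium computation lies in PPAD [8], the problems in Theorem 1 are PPAD-complete. By [1], the threshold $k\ge2$ cannot be lowered unless every problem in PPAD is solvable in polynomial time.
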